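\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{question}{Question}
\newcommand{\case}[2]{\par\smallskip\noindent{\bf Case #1} ({\sl #2\/}).\quad}
\newcommand{\jon}{J\'onsson}
\newcommand{\erd}{Erd\H os}
\newcommand{\A}{\mathfrak A}
\newcommand{\F}{\mathcal F}
\newcommand{\ps}{\mathcal P}
\newcommand{\cat}{{}^\frown}
\newcommand{\rest}{\mathord\upharpoonright}
\newcommand{\seq}[1]{\langle #1\rangle}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\ot}{ot}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Hull}{Hull}

\begin{document}
\title{\jon\ and \erd\ Cardinals\\ in Arbitrary Short Extender Models}
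\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that in every weakly iterable short extender model $L[E]$, each
regular \jon\ cardinal is Ramsey and, for regular uncountable $\delta$, each
$\delta$-\jon\ cardinal is $\delta$-\erd. Mitchell proved this for the minimal
model with a Woodin cardinal. Here no bound is placed on the large cardinals
of the model.

For regular \jon\ cardinals the proof needs only an abstract condensation
principle.
\end{abstract}

\section{Introduction}

Ramsey cardinals are \jon, and for regular cardinals the converse tends to hold
in canonical inner models. Kunen \cite{Ku} proved it for $L[\mu]$, and Mitchell
\cite{Mi79} for the Dodd--Jensen core model; see also \cite{DJK}. Mitchell
\cite{Mi99} later showed that, for regular uncountable $\delta$, a
$\delta$-\jon\ cardinal is $\delta$-\erd\ in $L[E]$ in three situations. In the
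first two there is no inner model with a Woodin cardinal, and $L[E]$ is either
the core model (which then always exists, by \cite{JS}) or a ground of $V$. In
the third, $V=L[E]$ is the minimal model with a Woodin cardinal. In this paper
we remove the large cardinal bound from the third.

The obstacle is iterability. Mitchell's indiscernibles come from an iteration
of length $\delta$, performed in a universe where $\delta$ is regular, and a
model with Woodin cardinals need not know how to iterate its own levels.
Schindler and Steel \cite{SS} recovered enough iterability in tame models to
prove two-cardinal diamond principles, and Schlutzenberg \cite{Sch26} has
recently treated these principles in arbitrary short extender mice. Such
principles refute instances of Chang's conjecture, but do not supply
indiscernibles. For a regular \jon\ cardinal in a general $L[E]$, the strongest
earlier conclusion we know of is weak compactness, which follows from the
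Tryba--Woodin reflection theorem \cite{Tr} together with \cite{Ze09}. We shall
build no iteration trees. As in Schlutzenberg's work on the definability of
$E$ \cite{Sch24}, condensation takes their place.

We recall the two properties. All languages are countable.

\begin{defn}
For cardinals $\delta<\kappa$, we call $\kappa$ \emph{$\delta$-\jon} if every
structure on $\kappa$ has an elementary substructure of order type $\delta$.
We call $\kappa$ \emph{\jon}, or \emph{$\kappa$-\jon}, if every structure on
$\kappa$ has a proper elementary substructure of size $\kappa$.
\end{defn}

\begin{defn}[Baumgartner \cite{Ba}]
A set $D$ of indiscernibles for a structure $\A$ on $\kappa$ is \emph{normal}
if every definable function which is regressive on the increasing tuples from
$D$ is constant on them. We call $\kappa$ \emph{$\delta$-\erd} if, for every
such $\A$, every club $C\subseteq\kappa$ contains a normal set of
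indiscernibles of order type $\delta$.
\end{defn}

\begin{thm}[Main Theorem]\label{main}
Let $W=L[E]\models\mathrm{ZFC}$ be a weakly iterable short extender model with
Jensen's indexing. The following holds in $W$: if $\delta\le\kappa$ are
cardinals, $\delta$ is regular and uncountable, and $\kappa$ is $\delta$-\jon,
then $\kappa$ is $\delta$-\erd. In particular, every regular \jon\ cardinal is
Ramsey.
\end{thm}

Weak iterability means that every countable premouse which embeds elementarily
into a level of $W$ is $(\omega_1,\omega_1+1)$-iterable. The strategies need
not belong to $W$. The model may be non-tame, and it may have superstrong or
subcompact cardinals. We use Jensen's indexing because the square theorems
quoted below are published in that form; Fuchs \cite{Fu} translates between it
and the indexing of \cite{MS} used by Mitchell. The theorem does not replace
Mitchell's first two alternatives, which concern outer models. In section~3 we
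note that the second of these fails at a Woodin cardinal, and that the
conclusion of theorem~\ref{main} fails just beyond the range of short extenders.

We first settle the case $\delta=\kappa$. It needs only the principle $(*)$
below, a weak relative of the local club condensation of Friedman and Holy
\cite{FH}.

Identify finite sequences of ordinals with ordinals in the usual way, so that
$\beta^{<\omega}$ corresponds to $\beta$ for every infinite cardinal $\beta$.
For a set $A$ of ordinals put
\[
A_\zeta=\{s:\seq\zeta\cat s\in A\},\qquad
A/\alpha=\{s\in\alpha^{<\omega}:s\cat\seq\alpha\in A\}.
\]
The sets $A_\zeta$ are the \emph{sections} of $A$.

\begin{defn}
The principle $(*)$ says that there are well-orderings $<_\beta$ of
$\ps(\beta)$ of type $\beta^+$, for all infinite cardinals $\beta$, with the
following property. If $\alpha$ is inaccessible and $A\subseteq\alpha$, then
there is $B\subseteq\alpha$ with $B_0=A$ such that
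$\{B_\zeta\cap\beta:\zeta<\beta\}$ is an initial segment of $<_\beta$ for club
many cardinals $\beta<\alpha$.
\end{defn}

\begin{thm}[ZFC]\label{abstract}
If $(*)$ holds, then every regular uncountable \jon\ cardinal $\kappa$ is
$\kappa$-\erd, and hence Ramsey.
\end{thm}

Let $\A$ be a structure on $\kappa$, which we always assume to include $<$.
Call $D\subseteq\kappa$ \emph{good} for $\A$ if any two increasing tuples from
$D$ of the same length satisfy the same formulas with parameters below both. A
good set with no largest element is normal, since any two tuples can be
compared with a third lying above them. Let
$T=\{\seq{\ulcorner\varphi\urcorner}\cat s:\A\models\varphi(s)\}$.

\begin{lem}\label{indisc}
Let $\lambda\le\kappa$ be a cardinal, let $A^0=T\cap\lambda$, and let
$A^1,A^2,\ldots$ be subsets of $\lambda$. If $D$ is a set of infinite cardinals
below $\lambda$, and $A^{k+1}\cap\alpha=A^k/\alpha$ for all $\alpha\in D$ and
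$k<\omega$, then $D$ is good for $\A$.
\end{lem}
\begin{proof}
Let $\alpha_1<\dots<\alpha_m$ be in $D$ and let $s\in\alpha_1^{<\omega}$.
Removing $\alpha_m,\dots,\alpha_1$ in turn, we see that
$s\cat\seq{\alpha_1,\dots,\alpha_m}\in A^0$ if and only if $s\in A^m$.
\end{proof}

For an elementary substructure $X$ of some $H(\theta)$ with $\kappa\in X$, and
for $\beta\le\kappa$, we write
$X[\beta]=\{f(s):f\in X,\ s\in\beta^{<\omega}\cap\dom f\}$. This is again an
elementary substructure. A set $A\subseteq\sup(X\cap\kappa)$ is
\emph{amenable to $X$} if $A\cap\eta\in X$ for every $\eta\in X\cap\kappa$.

\begin{proof}[Proof of theorem~\ref{abstract}]
The principle $(*)$ implies GCH, so every successor cardinal carries a \jon\
algebra \cite{EHR}. Thus $\kappa$ is inaccessible. Fix $\A$ and a club $C$,
which we may take to consist of limit cardinals. Apply the \jon\ property to
the restrictions to $\kappa$ of Skolem functions of $H(\kappa^{++})$. This
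gives $X\prec H(\kappa^{++})$, containing $\kappa$, $\A$, $C$ and
$\seq{<_\beta:\beta\le\kappa}$, with $|X\cap\kappa|=\kappa$ and
$\kappa\not\subseteq X$. For $\beta<\kappa$ let
$\mathcal T_\beta=\{b\cap\beta:b\in X[\beta]\}$.

\begin{claim}
For club many $\beta<\kappa$ we have $X\cap\beta\notin\mathcal T_\beta$.
\end{claim}
\begin{proof}
Otherwise Fodor's lemma gives $\xi<\kappa$ such that, for unboundedly many
$\beta$, we have $X\cap\beta=b\cap\beta$ for some $b\in X[\xi]$. Increase $\xi$
so that it is an infinite cardinal in $X$ with $\xi\not\subseteq X$. Since $X$
contains a \jon\ algebra on $\xi^+$, the ordinal $\chi=\sup(X\cap\xi^+)$ is
less than $\xi^+$. Taking $\beta>\xi^+$ we get $X\cap\xi^+\in X[\xi]$, so
$\chi\in X[\xi]$. But for each $f\in X$ the set $f[\xi^{<\omega}]\cap\xi^+$ has
a strict bound in $X\cap\xi^+$. Hence $X[\xi]\cap\xi^+\subseteq\chi$, a
contradiction.
\end{proof}

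\begin{claim}
If $\beta<\kappa$ is a limit cardinal, then $\mathcal T_\beta$ is an initial
segment of $<_\beta$.
\end{claim}
\begin{proof}
If $\beta\in X[\beta]$, this holds because $\beta\subseteq X[\beta]$ and proper
initial segments of $<_\beta$ have size at most $\beta$. Otherwise let $\alpha$
be the least ordinal in $X[\beta]$ above $\beta$. Since
$X[\beta]\cap\alpha=\beta$, the ordinal $\alpha$ is a regular limit cardinal.
Given $b\in X[\beta]$, choose in $X[\beta]$ a set $B$ and a club witnessing
$(*)$ for $b\cap\alpha$. Then $\beta$ belongs to this club. So
$\{B_\zeta\cap\beta:\zeta<\beta\}$ is an initial segment which contains
$b\cap\beta$ and is included in $\mathcal T_\beta$.
\end{proof}

Now let $B$ witness $(*)$ for the set $X\cap\kappa$. For club many $\beta$,
both $\mathcal T_\beta$ and $\{B_\zeta\cap\beta:\zeta<\beta\}$ are initial
segments of $<_\beta$, and only the second contains $X\cap\beta$. So the first
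is included in the second. Shrink the club so that, for each of its members
$\beta$, the set $X\cap C\cap\beta$ is cofinal in $\beta$, and whenever
$\zeta<\beta$ and $B_\zeta$ is not amenable to $X$, this is witnessed by some
$\eta<\beta$.

Fix $\beta$ in this club and let $\alpha_\beta$ be the least ordinal in
$X\setminus\beta$. By elementarity $\alpha_\beta\in C$. If
$b\in X\cap\ps(\alpha_\beta)$, then $b\cap\beta=B_\zeta\cap\beta$ for some
$\zeta<\beta$. It follows that $B_\zeta$ is amenable to $X$. Moreover
$b=B_\zeta\cap\alpha_\beta$, since these two members of $X$ agree on
$X\cap\alpha_\beta$.

If $A$ is amenable to $X$, then $A/\alpha_\beta\in X$. Starting from $A^0=T$,
we can therefore choose $\zeta_k(\beta)<\beta$ for $k\ge1$ so that the sets
$A^k=B_{\zeta_k(\beta)}$ are amenable to $X$ and
$A^{k+1}\cap\alpha_\beta=A^k/\alpha_\beta$ for all $k\ge0$. If
$\cf\beta=\omega_1$, the sequence $\seq{\zeta_k(\beta):k\ge1}$ is bounded in
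$\beta$. By Fodor's lemma and the inaccessibility of $\kappa$, it is the same
for stationarily many $\beta$. By lemma~\ref{indisc}, the corresponding
ordinals $\alpha_\beta$ form a good subset of $C$ of order type $\kappa$.
\end{proof}

We verify $(*)$ in $W$ at the end of this section. The rest of the paper is
then concerned with $\delta<\kappa$.

\subsubsection*{Levels of $L[E]$ and condensation}

From now until section~3 we work in $W$. Our references for fine structure are
\cite{Ze02} and \cite{SZ}. We write $W|\eta$ for the level of height $\eta$,
and $W\|\eta$ for the same level without its top extender. For a premouse $M$,
the projecta are $\rho^M_n$, with $\rho^M_0$ the height; the reducts are $M^n$;
and the standard parameter is $p_M$. The closure of $u$ under the
$\Sigma_1^{(n)}$ Skolem function is $\Hull^M_{n+1}(u)$, and $\Hull_0^M(u)=u$.
If $\beta$ is the largest cardinal of $M$, then $\beta^{+M}$ is the height of
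$M$.

All levels are sound and solid, and no cardinal indexes an extender. If $M$ has
a top extender $F$ with critical point $\mu$, then the ultrapower map sends
$M\|\mu^{+M}$ cofinally into $M$, so $\rho^M_0$ has the cofinality of
$\mu^{+M}$. Suppose that $\beta$ is a cardinal, $\eta<\beta^+$, and $\beta$ is
the largest cardinal of $W\|\eta$. The \emph{collapsing level} for $\eta$ is
the least level $M$ of height at least $\eta$ with $\rho^M_\omega=\beta$. It
has the same subsets of $\beta$ as $W\|\eta$.

\begin{fact}[Condensation; {\cite[Theorem 9.3.2]{Ze02}}, \cite{SZ}]\label{cond}
Let $M$ be a level, and let $H$ be a premouse of the same type with
$|H|<\rho^M_\omega$. Let $\sigma\colon H\to M$ be cardinal preserving and
$\Sigma_0^{(n)}$-preserving, with critical point $\chi\ge\rho^H_{n+1}$, and
suppose that $H$ is sound above $\chi$. Then $H$ is solid, and one of the
following holds.
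\begin{enumerate}
\item $H$ is a proper initial segment of $M$.
\item $E_\chi\ne\emptyset$, and $H$ is a proper initial segment of the
ultrapower by $E_\chi$.
\item Let $M'$ be the largest level in which $\chi$ is a cardinal. Then
$\chi=\alpha^{+M'}$ for some $\alpha$, and $H$ is the fine ultrapower of $M'$
by an extender with critical point $\alpha$ on the sequence of $M'$, possibly
the top one.
\end{enumerate}
In particular, if $\chi$ is a limit cardinal of $W$, then $H$ is a level.
\end{fact}

The hypothesis on $|H|$ excludes the remaining alternative of the cited
theorem, that $H$ is a core of $M$. Soundness will be checked by the usual
criterion.

\begin{fact}[\cite{Ze02,SZ}]\label{witness}
Suppose that $H=\Hull^H_{n+1}(\beta\cup q)$, where $q$ is a finite set of
ordinals $\ge\beta$, and that $H$ contains a generalized solidity witness for
each member of $q$. Then $\rho^H_{n+1}\le\beta$, $q=p_H\setminus\beta$, and $H$
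is sound above $\beta$.
\end{fact}

The next fact is the interpolation construction of \cite{SZ,Ze10}, stated in
terms of hulls.

\begin{fact}[Interpolation]\label{interp}
Let $M$ be a level with $\rho=\rho^M_{n+1}\in M$. Let $Y=Z\cap M$, where
$M\in Z$ and $Z$ is elementary in a transitive model of $\mathrm{ZFC}^-$. Let
$u\subseteq\rho\cap\sup(Y\cap\rho^M_n)$, and put
\[
Y[u]=\{f(s):f\in Y\cap M^n,\ s\in u^{<\omega}\cap\dom f\}.
\]
If $n=0$ and $M$ has a top extender $F$, assume that $\rho$ is less than the
largest cardinal of $M$, and that either $\crit F\ge\rho$ or
$(\crit F)^{+M}\subseteq Y$.

Then there are a premouse $H$ of the same type as $M$ and a cardinal
preserving, $\Sigma_0^{(n)}$-preserving map $\sigma\colon H\to M$ such that:
\begin{enumerate}
\item $\sigma[H^n]=Y[u]$ and $Y\subseteq\ran\sigma=\Hull_n^M(Y[u]\cup p_M)$;
\item $\sigma^{-1}\rest Y$ is $\Sigma_1^{(n)}$-preserving;
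\item $H=\Hull^H_{n+1}(\sigma^{-1}[u\cup(Y\cap\rho)\cup p_M])$, and $H$
contains generalized solidity witnesses for $\sigma^{-1}(p_M)$.
\end{enumerate}
\end{fact}

Here $Y[u]$ is a $\Sigma_0$-elementary substructure of $M^n$ in which
$Y\cap M^n$ is cofinal, and $H$ is obtained from its collapse by downward
extension of embeddings. The assumptions on $F$ make the map in (2) continuous
at the largest cardinal and at the successor of the critical point. This is
what keeps the top extender of $H$ total and of the same type.

\begin{fact}[Dodd solidity; \cite{Ze04}]\label{dodd}
Let $M$ be a level with top extender $F$ and ultrapower map $i$. Let
$\mu=\crit F$, and suppose that $\mu^{+M}\le\rho_1^M=\lambda$. There is a
finite $t\subseteq i(\mu)\setminus\lambda$ such that every element of $M$ has
the form $i(f)(s,t)$ with $f\in M\|\mu^{+M}$ and $s\in\lambda^{<\omega}$, and
such that $F\rest(\zeta\cup(t\setminus(\zeta+1)))\in M$ for each $\zeta\in t$.
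\end{fact}

\begin{fact}[Squares; \cite{SZ,Ze10}]\label{square}
The principle $\square_\mu$ holds unless $\mu$ is subcompact, and hence
inaccessible. There is also a sequence $\seq{c_\eta}$, indexed by the singular
cardinals, such that $c_\eta$ is a closed subset of $\eta$ of order type less
than $\eta$, $c_\eta$ is unbounded if $\cf\eta>\omega$, and
$c_{\bar\eta}=c_\eta\cap\bar\eta$ whenever the singular cardinal $\bar\eta$ is
a limit point of $c_\eta$.
\end{fact}

We add two standard consequences.

\begin{lem}\label{cof}
Let $\lambda$ be a cardinal and $M$ a level with
$\rho^M_{n+1}=\lambda<\rho^M_n$. Then $\cf(\lambda^{+M})=\cf\rho^M_n$. If
$\lambda$ is regular in $M$, and $\Hull^M_{n+1}(\xi\cup p_M)\cap\lambda$ is
cofinal in $\lambda$ for some $\xi<\lambda$, then $\cf\lambda=\cf\rho^M_n$.
\end{lem}
\begin{proof}
The $\Sigma_1$ Skolem function of $M^n$, restricted to $\lambda$, is the union
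of an increasing sequence of length $\rho^M_n$ of functions in $M^n$. Each of
these has range bounded in $\lambda^{+M}$. If $\lambda$ is regular in $M$, each
also maps $\xi^{<\omega}$ boundedly into $\lambda$.
\end{proof}

\begin{lem}\label{coarse}
Let $\alpha$ be inaccessible, and let $K\prec W|\alpha^+$ be such that
$K\cap\alpha=\beta<\alpha$ is a cardinal. Then the transitive collapse of $K$
has the form $W\|\eta$. Consequently $(*)$ holds.
\end{lem}
\begin{proof}
The cardinal $\beta$ is a limit cardinal, and the levels which project to
$\alpha$ are cofinal in $K$. Each of them collapses to a sound premouse
projecting to $\beta$, which is a level by fact~\ref{cond}. This proves the
first assertion.

For $(*)$, let $<_\beta$ be the order of construction. Given
$A\subseteq\alpha$, take a level $P\in W|\alpha^+$ containing $A$ and $\alpha$,
and a set $B$ with $B_0=A$ whose sections enumerate $\ps(\alpha)\cap P$. For
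club many $\beta$ there is $K$ as above containing $P$ and $B$. Then
$\{B_\zeta\cap\beta:\zeta<\beta\}$ consists of the subsets of $\beta$ in the
collapse of $P$, which is a level.
\end{proof}

This proof uses condensation only for fully elementary maps, so it applies
equally to the models of \cite{MS}.

\section{Proof of the main theorem}

\subsection*{Notation and summary}

By theorem~\ref{abstract} and lemma~\ref{coarse} we may assume that
$\delta<\kappa$. Fix a structure $\A$ on $\kappa$ and a club
$C\subseteq\kappa$. We seek a good subset of $C$ of order type $\delta$. Let
$\theta=\kappa^{++}$. Since $\kappa$ is $\delta$-\jon, there is
$X\prec W|\theta$ containing $\delta,\kappa,\A,C$ with
$\ot(X\cap\kappa)=\delta$. Thus
\begin{equation}\label{small}
|X\cap x|<\delta\quad\text{whenever $x\in X$ and $|x|<\kappa$.}
\end{equation}
It follows that $\kappa$ is regular, since otherwise $X\cap\kappa$ would have a
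cofinal subset of size less than $\delta$. Put $\lambda=\sup(X\cap\kappa)$.
Then $\cf\lambda=\delta<\lambda<\kappa$.

Fix a continuous chain $\seq{Z_\nu:\nu<\delta}$ of elementary substructures of
$W|\theta^+$ of size less than $\delta$. We require that
$X,\delta,\kappa,\A,C\in Z_0$, that $Z_\nu\in Z_{\nu+1}$, and that
$Z_\nu\cap\delta\in\delta$. Put
\[
\lambda_\nu=\sup(Z_\nu\cap\lambda),\qquad
\alpha_\nu=\min\bigl((X\cap\kappa)\setminus\lambda_\nu\bigr).
\]
The $\lambda_\nu$ form a continuous increasing sequence, cofinal in $\lambda$,
with $\cf\lambda_\nu<\delta<\lambda_\nu$. Every member of $Z_\nu$ of size less
than $\delta$ is a subset of $Z_\nu$. Hence $X\cap\alpha_\nu$ is a cofinal
subset of $\lambda_\nu$, and
\begin{equation}\label{inside}
X\cap\alpha_\nu\subseteq Z_\nu .
\end{equation}
By elementarity $\alpha_\nu\in C$. We often use Fodor's lemma in the following
form: if $x_\nu\in Z_\nu$ for stationarily many $\nu$, then $x_\nu$ is constant
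on a stationary subset of these.

The plan follows the proof of theorem~\ref{abstract}, but two new difficulties
appear. The first is that $\lambda$ is singular, so $(*)$ cannot be applied to
it. We use instead the first level over which $\lambda$ is singular, and show
that every subset of $\alpha_\nu$ in $X$ is still the trace of a set amenable
to $X$. This attaches to each $\alpha_\nu$ a sequence $\seq{A^k_\nu:k<\omega}$
as in lemma~\ref{indisc}.

The second difficulty is that Fodor's lemma does not stabilize
$\omega$-sequences when, for example, $\delta=\omega_1$. Here we use the third
alternative of fact~\ref{cond}. It produces a single measure, on the sequence
of a level of $W$, which determines the sets $A^k_\nu$. The separate treatment
of measurable $\alpha_\nu$ corresponds to Mitchell's use of order zero measures
in \cite{Mi99}.

\begin{lem}\label{inacc}
The cardinal $\kappa$ is inaccessible, and so is $\alpha_\nu$ for club many
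$\nu$.
\end{lem}
\begin{proof}
Suppose first that either $\kappa=\mu^+$ and $\square_\mu$ holds, or $\kappa$
is a limit cardinal and stationarily many $\alpha_\nu$ are singular. In the
latter case $\lambda$ and all $\lambda_\nu$ and $\alpha_\nu$ are limit
cardinals. Let $\seq{c_\eta}\in X$ be the appropriate square sequence below
$\kappa$. For stationarily many $\nu$ we have
$\ot(c_{\alpha_\nu})\in X\cap\alpha_\nu$. By \eqref{inside}, this order type
has a fixed value $o$ on a stationary set.

Let $\nu$ be in this set. If $\lambda_\nu=\alpha_\nu$, then
$\ot(c_{\lambda_\nu})=o$. Otherwise $\cf\alpha_\nu>\omega$ and $\lambda_\nu$ is
a limit point of $c_{\alpha_\nu}$, so $\ot(c_{\lambda_\nu})=\sup(X\cap o)$. But
for club many $\nu$ we have $c_{\lambda_\nu}=c_\lambda\cap\lambda_\nu$, and
these sets have pairwise distinct order types. This is a contradiction.

By fact~\ref{square} and GCH, it remains to rule out $\kappa=\mu^+$ with $\mu$
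inaccessible. Let $\beta=\sup(X\cap\mu)$. By \eqref{small}, $\beta<\mu$ and
$\cf\beta<\delta$. The $\delta$ members of $X\cap\ps(\mu)$ have distinct traces
on $\beta$. So $\delta\le2^\beta<\mu$, and therefore $\delta<\beta$.

We have $X[\beta]\cap\mu=\beta$, so by lemma~\ref{coarse} the set
$X[\beta]\cap W|\mu^+$ collapses to some $W\|\eta$. This structure contains all
the traces, and $\beta$ is regular in it. Also $\cf\eta=\delta$, because
$X\cap\mu^+$ is cofinal in $X[\beta]\cap\mu^+$. Let $M$ be the collapsing level
for $\eta$, with $\rho^M_{n+1}=\beta<\rho^M_n$. By lemma~\ref{cof},
$\cf\rho^M_n=\delta\ne\cf\beta$, and so each set
$\Hull^M_{n+1}(\xi\cup p_M)\cap\beta$ with $\xi<\beta$ is bounded in $\beta$.
One of these hulls contains $\delta$ of the traces, and with any two of them it
contains their least point of difference. So these traces are already distinct
below some $\beta'\in X\cap\mu$. Then $|X\cap\ps(\beta')|=\delta$, contrary to
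\eqref{small}.
\end{proof}

Let $S$ be the stationary set of limit ordinals $\nu<\delta$ such that
$\alpha_\nu$ is inaccessible and, if $\delta>\omega_1$, also
$\cf\nu=\omega_1$. For $\nu\in S$ we have $\lambda_\nu<\alpha_\nu$ and
$X[\lambda_\nu]\cap\alpha_\nu=\lambda_\nu$. By lemma~\ref{coarse},
$X[\lambda_\nu]\cap W|\alpha_\nu^+$ collapses to a structure $N_\nu$ of the
form $W\|\eta$. It is a model of $\mathrm{ZFC}^-$ in which $\lambda_\nu$ is
regular, and the collapse sends each $b\in X\cap\ps(\alpha_\nu)$ to
$b\cap\lambda_\nu$.

\subsection*{The sets amenable to $X$}

Let $R$ be the least level over which $\lambda$ is definably singular. Then
$R\in Z_0$. Since $W|\lambda=X[\lambda]\cap W|\kappa\prec W|\kappa$, we have
$\lambda\in R$, and $\lambda$ is regular in $R$. The proof of the next lemma is
postponed to the following subsection.

\begin{lem}\label{reflect}
There is a continuous increasing sequence $\seq{K_\nu:\nu<\delta}$ of subsets
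of $\ps(\lambda)$ with the following property. For each $\nu\in S$ there are a
level $R_\nu$ and a map $\sigma_\nu\colon R_\nu\to R$, which is
$\Sigma_0$-elementary for $\in$ and $E$, such that:
\begin{enumerate}
\item $\crit\sigma_\nu=\lambda_\nu$ and $\sigma_\nu(\lambda_\nu)=\lambda$;
\item $Z_\nu\cap R\subseteq\ran\sigma_\nu$ and
$\ran\sigma_\nu\cap\ps(\lambda)=K_\nu$;
\item $\lambda_\nu$ is definably singular over $R_\nu$.
\end{enumerate}
\end{lem}

Clause (3) implies that $R_\nu\notin N_\nu$, and hence that
$N_\nu\subseteq R_\nu$. Let $\F\in Z_0$ be the family of subsets of $\lambda$
which are amenable to $X$.

\begin{lem}\label{cohere}
\begin{enumerate}
\item Suppose that $b_\nu\in X\cap\ps(\alpha_\nu)$ for all $\nu$ in a
stationary set $S'\subseteq S$. Then there is $A\in\F$ such that
$b_\nu=A\cap\alpha_\nu$ for stationarily many $\nu\in S'$.
\item $\F\subseteq R$ and $|\F|\le\delta$.
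\item For all but nonstationarily many $\nu\in S$, each
$b\in X\cap\ps(\alpha_\nu)$ is equal to $A\cap\alpha_\nu$ for a unique
$A\in\F\cap Z_\nu$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Since $b_\nu\cap\lambda_\nu\in N_\nu\subseteq R_\nu$, we can form
$\sigma_\nu(b_\nu\cap\lambda_\nu)\in K_\nu$. By continuity and Fodor's lemma
there is $\nu_0\in S$ such that this set lies in $K_{\nu_0}$ for stationarily
many $\nu>\nu_0$ in $S'$. A member of $K_{\nu_0}$ is determined by its trace on
$\lambda_{\nu_0}$. In our case the trace is determined by
$b_\nu\cap\alpha_{\nu_0}\in X\cap\ps(\alpha_{\nu_0})$, for which there are
fewer than $\delta$ possibilities by \eqref{small}. So
$\sigma_\nu(b_\nu\cap\lambda_\nu)$ has a constant value $A$ on a stationary
set. For $\nu$ in this set we have $A\cap\lambda_\nu=b_\nu\cap\lambda_\nu$, and
hence $A\in\F$. Finally $A\cap\alpha_\nu=b_\nu$, since these two members of $X$
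agree on $X\cap\alpha_\nu$.

(2) Given $A\in\F$, apply the proof of (1) to $b_\nu=A\cap\alpha_\nu$. It shows
that $A=\sigma_\nu(b\cap\lambda_\nu)$ for some $\nu\in S$ and some
$b\in X\cap\ps(\alpha_\nu)$.

(3) By (2) we have $\F\subseteq\bigcup_\nu Z_\nu$. So a stationary set of
counterexamples to existence would contradict (1). Uniqueness holds because
distinct subsets of $\lambda$ in $Z_\nu$ differ at a point of $Z_\nu$, and
hence below $\lambda_\nu$.
\end{proof}

\begin{lem}\label{gamma}
There is an ordinal $\gamma\in Z_0$, with $\lambda<\gamma<\lambda^+$ and
$\cf\gamma\le\delta$, such that $\lambda$ is the largest cardinal of $W\|\gamma$
and $\F\subseteq W\|\gamma$. Moreover, for each $\eta<\gamma$ there is $B\in\F$
whose sections include all subsets of $\lambda$ in $W\|\eta$.
\end{lem}
\begin{proof}
For $A\in\F$, let $P(A)$ be the least level of height at least $\lambda$ over
which $A$ is definable from parameters. It projects to $\lambda$, and it
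belongs to $R$ because $A\in R$. We claim that there is $B\in\F$ whose sections
include every subset of $\lambda$ definable over $P(A)$. By diagonalization,
$P(B)$ is then longer than $P(A)$. So the claim implies the lemma, with
$\gamma$ the supremum of the heights of the levels $P(A)$.

For $\nu\in S$, let $P^*_\nu\in X$ be the least level of height at least
$\alpha_\nu$ over which $A\cap\alpha_\nu$ is definable. Choose
$b_\nu\in X\cap\ps(\alpha_\nu)$ whose sections include every subset of
$\alpha_\nu$ definable over $P^*_\nu$. The collapse onto $N_\nu$ sends
$P^*_\nu$ to the least level $P_\nu$ of height at least $\lambda_\nu$ over
which $A\cap\lambda_\nu$ is definable. So every subset of $\lambda_\nu$
definable over $P_\nu$ is a section of $b_\nu\cap\lambda_\nu$.

By lemma~\ref{cohere} there are $B\in\F$ and $\nu\in S$ with
$B\cap\alpha_\nu=b_\nu$ and $A,B\in Z_\nu$. Then $A$, $B$, $P(A)$ and a
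parameter defining $A$ over $P(A)$ all lie in $\ran\sigma_\nu$. Since
$P(A)=W|\lambda$ or $A\notin P(A)$, it follows that
$\sigma_\nu^{-1}(P(A))=P_\nu$. Also $\sigma_\nu^{-1}(B)=b_\nu\cap\lambda_\nu$.
For each formula $\varphi$, the statement that all subsets of $\lambda_\nu$
defined over $P_\nu$ by $\varphi$ from parameters are sections of
$b_\nu\cap\lambda_\nu$ is $\Sigma_0$. Applying $\sigma_\nu$ proves the claim.
\end{proof}

\subsection*{Proof of lemma~\ref{reflect}}

Let $n$ be least such that $\Hull^R_{n+1}(\xi\cup p_R)\cap\lambda$ is cofinal
in $\lambda$ for some $\xi<\lambda$, and fix such a $\xi\in Z_0$. As $\lambda$
is regular in $R$ and is a cardinal of $W$, we have $\rho^R_{n+1}=\lambda$.

\case{1}{$n>0$, or $R$ has no top extender with critical point below $\lambda$}
For $\nu<\delta$ apply fact~\ref{interp} to $R$ and $n$, with $Y=Z_\nu\cap R$
and $u=\lambda_\nu$. Call the result $\sigma_\nu\colon R_\nu\to R$, and put
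$K_\nu=\ran\sigma_\nu\cap\ps(\lambda)$. The description of $\ran\sigma_\nu$
shows that this sequence is increasing and continuous, so (2) holds.

We check that $\ran\sigma_\nu\cap\lambda=\lambda_\nu$. If $\rho^R_n>\lambda$,
this set is $Y[u]\cap\lambda$. For $f\in Y$ and $\beta\in Y\cap\lambda$, the
set $f[\beta^{<\omega}]\cap\lambda$ is bounded in $\lambda$, with a bound in
$Y$. If $\rho^R_n=\lambda$, then $n>0$ and
$\ran\sigma_\nu=\Hull^R_n(\lambda_\nu\cup p_R)$. By the minimality of $n$, each
set $\Hull^R_n(\beta\cup p_R)\cap\lambda$ with $\beta\in Y\cap\lambda$ is
bounded in $\lambda$, again with a bound in $Y$. This gives (1).

By fact~\ref{witness}, $R_\nu$ is sound above the limit cardinal $\lambda_\nu$,
and so it is a level by fact~\ref{cond}. Finally,
$Y\cap\Hull^R_{n+1}(\xi\cup p_R)\cap\lambda$ is cofinal in $\lambda_\nu$. By
fact~\ref{interp}(2), it is included in
$\Hull^{R_\nu}_{n+1}(\xi\cup\sigma_\nu^{-1}(p_R))$. This gives (3).

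\case{2}{$n=0$, and $R$ has a top extender $F$ with $\mu=\crit F<\lambda$}
Here the construction of case~1 would give a structure whose top extender is
not total. We use the standard remedy, taken from the treatment of protomice in
\cite{SZ}: apply the partial extender to the longest level that it measures.

By lemma~\ref{cof}, $\delta=\cf\lambda=\cf\rho^R_0=\mu^+$. In particular
$\delta>\omega_1$. Let $i\colon W\|\delta\to R$ be the ultrapower map, and let
$t\in Z_0$ be as in fact~\ref{dodd}. Put $\tau_\nu=Z_\nu\cap\delta$, so that
$Z_\nu\cap W\|\delta=W\|\tau_\nu$, and let
\[
L_\nu=\{i(f)(s,t):f\in W\|\tau_\nu,\ s\in\lambda_\nu^{<\omega}\},\qquad
K_\nu=L_\nu\cap\ps(\lambda).
\]
These sequences are increasing and continuous. By elementarity
$Z_\nu\cap R\subseteq L_\nu$. As in case~1, the regularity of $\lambda$ in $R$
gives $L_\nu\cap\lambda=\lambda_\nu$.

Fix $\nu\in S$, and write $\tau=\tau_\nu$. Then $\cf\tau=\omega_1$. So $W|\tau$
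has no top extender, since the height of a level with a top extender and
largest cardinal $\mu$ has cofinality the successor of an inaccessible. Let $P$
be the collapsing level for $\tau$, with $\rho^P_{m+1}=\mu<\rho^P_m$. Then
$i(P)$ is a level of $R$.

Apply fact~\ref{interp} to $i(P)$ and $m$, with $Y=\ran i\cap i(P)=i[P]$ and
$u=\lambda_\nu\cup t$. We must check the assumptions concerning a top extender
of $P$. If there is one, then $\tau\in P$, so $\mu$ is not the largest cardinal
of $P$. If its critical point is less than $\mu$, then so is the successor of
that critical point, and this successor is included in $Y$. Otherwise the
critical point of the top extender of $i(P)$ is at least $i(\mu)$.

We obtain $\sigma\colon H\to i(P)$. Let $e=\sigma^{-1}\circ(i\rest P)$, let
$\bar t=\sigma^{-1}(t)$, and let $q=\bar t\cup e(p_P)$. Since $\tau\le\rho^P_m$
we have $L_\nu\subseteq Y[u]$. Conversely, every element or subset of $i(\mu)$
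in $\ran\sigma$ lies in $L_\nu$, because any function from $\mu^{<\omega}$ to
$\ps(\mu)$ in $P$ belongs to $W\|\tau$. Hence $\sigma$ satisfies (1) and (2).
Also $H=\Hull^H_{m+1}(\lambda_\nu\cup q)$, and $H$ contains generalized
witnesses for the members of $e(p_P)$, all of which lie above $\bar t$.

Let $\zeta\in\bar t$. The solidity witness for $\zeta$ is the collapse of
$\Hull^H_{m+1}(\zeta\cup(q\setminus(\zeta+1)))$. This is the fine ultrapower of
$P$ by the extender $F'$ derived from $e$ with support
$\zeta\cup(\bar t\setminus(\zeta+1))$. By fact~\ref{dodd}, the fragment
\[
F''=F\rest\bigl(\sigma(\zeta)\cup(t\setminus(\sigma(\zeta)+1))\bigr)
\]
belongs to $R$, and hence to $Z_\nu\cap R\|i(\mu)$. Since $\sigma$ is the
identity on $W\|\delta$, the extender $F'$ is the restriction of
$\sigma^{-1}(F'')$ to the sets in $P$. Thus $P$ and $F'$ both belong to
$H\|e(\mu)$, which is a model of ZFC. The ultrapower is well founded, so it
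belongs to this model too. By facts~\ref{witness} and~\ref{cond}, $H$ is a
level. We set $R_\nu=H$ and $\sigma_\nu=\sigma$.

It remains to prove (3). For $\delta\le\xi'<\lambda$, consider
\[
J=\{i(f)(s,t):f\in W\|\delta,\ s\in(\xi')^{<\omega}\}.
\]
By \L o\'s's theorem, $J$ is elementary in $R$ without its top extender. It is
cofinal in $R$. It also contains cofinally many of the amenable pieces of $F$,
since these are computed from $f$ and $i(f)$ for $f\in W\|\delta$. So $J$ is
$\Sigma_1$-elementary in $R$. Choose $\xi'\in Z_0$ with $\xi'\ge\xi$ so large
that $J$ contains $p_R$ and the constants of the language of $R$. Then
$J\cap\lambda$ is cofinal in $\lambda$, and so $Z_\nu\cap J\cap\lambda$ is
cofinal in $\lambda_\nu$. Each member of the latter set is $i(f)(s,t)$ for some
$f\in W\|\tau$ and $s\in(\xi')^{<\omega}$, and therefore lies in
$\Hull^H_{m+1}(\xi'\cup q)$. Since $\xi'<\lambda_\nu$, this proves (3).\qed

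\subsection*{The indiscernibles}

Discard from $S$ the nonstationary set of exceptions to
lemma~\ref{cohere}(3). If $\nu\in S$ and $A\in\F\cap Z_\nu$, then
$A/\alpha_\nu\in X$. So there is a unique $\partial_\nu A\in\F\cap Z_\nu$ with
\[
(\partial_\nu A)\cap\alpha_\nu=A/\alpha_\nu .
\]
Put $A^0_\nu=T\cap\lambda$ and $A^{k+1}_\nu=\partial_\nu A^k_\nu$. Suppose that
the sequence $\seq{A^k_\nu:k<\omega}$ is the same for stationarily many $\nu$.
Then by lemma~\ref{indisc} the corresponding $\alpha_\nu$ form a good subset of
$C$ of order type $\delta$, as required. We shall either prove this or find a
good set directly.

Let $\gamma$ be as in lemma~\ref{gamma}, and let $Q\in Z_0$ be its collapsing
level. Fix $n$ with $\rho^Q_{n+1}=\lambda<\rho^Q_n$. Every subset of $\lambda$
in $Q$ is a section of a member of $\F$, and $\F\subseteq Q$. The main lemma of
this part produces a measure on $Q$.

\begin{lem}\label{measure}
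Suppose that $\cf\gamma\le\omega_1$. There is $U\in Z_0$ such that, whenever
$\nu\in S$ and $\alpha_\nu$ is not measurable,
\[
\alpha_\nu\in A\iff A\in U\qquad
\text{for all }A\in Z_\nu\cap Q\cap\ps(\lambda).
\]
\end{lem}
\begin{proof}
Let $G^*$ be the first extender on the sequence of $Q$, counting the top one,
with critical point $\lambda$ and index above $\gamma$. Put
$U=\{A\in Q\cap\ps(\lambda):\lambda\in G^*(A)\}$. If there is no such extender,
put $U=\emptyset$.

Fix $\nu$ as in the statement, and write $\alpha=\alpha_\nu$ and
$Y=Z_\nu\cap Q$. If $n=0$ and $Q$ had a top extender with critical point
$\mu<\lambda$, then lemma~\ref{cof} would give $\cf\gamma=\mu^+>\omega_1$. So
fact~\ref{interp} applies to $Q$, $n$ and $Y$. Taking $u=\alpha$ and
$u=\alpha+1$ respectively, we obtain
\[
\varsigma_0\colon H_0\to Q,\qquad \varsigma_1\colon H_1\to Q .
\]
Let $p_j=\varsigma_j^{-1}(p_Q)$ for $j=0,1$, and let
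$\pi=\varsigma_1^{-1}\circ\varsigma_0$. On the $n$th reducts $\pi$ is
$\Sigma_0$-elementary and cofinal, so $\pi$ is $\Sigma_1^{(n)}$-preserving. By
the elementarity of $Z_\nu$, every subset of $\lambda$ in $Y$ has the form
$B_\zeta$ with $B\in\F\cap Z_\nu$ and $\zeta<\lambda_\nu$.

\begin{claim}\label{closed}
$Y[\alpha]\cap\lambda=\alpha$.
\end{claim}
\begin{proof}
Suppose that $f\in Y$, $s\in\alpha^{<\omega}$ and $\alpha\le f(s)<\lambda$.
Write $\{s'\cat\seq\eta:f(s')=\eta<\lambda\}$ as $B_\zeta$, with $B$ and
$\zeta$ as above. Choose a cardinal $\beta\in X\cap\lambda$ above $f(s)$. Then
there are $\zeta'<\alpha$ and $s'\in\alpha^{<\omega}$ such that the least
$\eta$ with $\seq{\zeta'}\cat s'\cat\seq\eta\in B\cap\beta$ exists and is at
least $\alpha$. The parameters $\alpha$ and $B\cap\beta$ of this statement lie
in $X$. So there are such $\zeta'$ and $s'$ in $X$, and by \eqref{inside} they
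lie in $Z_\nu$. But then $\eta$ is definable from $B$, $\zeta'$ and $s'$, so
$\eta\in Z_\nu\cap\lambda\subseteq\alpha$. This is a contradiction.
\end{proof}

Thus $\crit\varsigma_0=\alpha$ and $\varsigma_0(\alpha)=\lambda$. By
facts~\ref{witness} and~\ref{cond}, $H_0$ is a level with
$\rho^{H_0}_{n+1}=\alpha<\rho^{H_0}_n$ and standard parameter $p_0$. Moreover
$\crit\pi=\alpha$, and
\begin{equation}\label{range}
\alpha\notin\ran\pi=\Hull^{H_1}_{n+1}(\alpha\cup p_1).
\end{equation}

\begin{claim}\label{same}
$H_0$ and $H_1$ have the same subsets of $\alpha$.
\end{claim}
\begin{proof}
If $x\in H_0\cap\ps(\alpha)$, then $x=\pi(x)\cap\alpha\in H_1$. Conversely, let
$x\in H_1\cap\ps(\alpha)$. Then $x=\varsigma_1(x)\in Y[\alpha+1]$, say
$x=f(s,\alpha)$ with $f\in Y$ and $s\in\alpha^{<\omega}$. Write
\[
\{s'\cat\seq{\eta,\beta}\in\lambda^{<\omega}:\eta\in f(s',\beta)\}=B_\zeta
\]
with $B\in\F\cap Z_\nu$ and $\zeta<\alpha$. Let
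$x'=\{\eta<\lambda:\seq\zeta\cat s\cat\seq\eta\in\partial_\nu B\}$. Then
$x=x'\cap\alpha$. Since $\partial_\nu B\in Y$, we have $x'\in Y[\alpha]$. So
$x=\varsigma_0^{-1}(x')\in H_0$.
\end{proof}

We have $\alpha^+\in Y[\alpha+1]$, and $Y[\alpha+1]\cap\alpha^+$ is an ordinal
$\chi<\alpha^+$. So $\crit\varsigma_1=\chi=\alpha^{+H_1}$ and
$\varsigma_1(\chi)=\alpha^+$. By fact~\ref{witness}, $H_1$ is sound above
$\chi$ and $p_{H_1}\setminus(\alpha+1)=p_1$. The premouse $H_1$ is generated by
$\alpha\cup\{\alpha\}\cup p_1$ and contains all bounded subsets of $\alpha$, so
$\rho^{H_1}_{n+1}=\rho^{H_1}_\omega=\alpha$. Now apply fact~\ref{cond} to
$\varsigma_1$.

\begin{claim}
There is an extender $G$ on the sequence of $H_0$, with critical point
$\alpha$, such that $H_1$ is the fine ultrapower of $H_0$ by $G$ and $\pi$ is
the ultrapower map.
\end{claim}
\begin{proof}
In the first two alternatives of fact~\ref{cond}, $H_1$ is sound and solid. By
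\eqref{range}, its standard parameter must then be $p_1\cup\{\alpha\}$. The
solidity witness for $\alpha$ is $H_0$, so $H_0\in H_1$. Since $H_0$ projects
to $\alpha$, this contradicts claim~\ref{same}.

Hence the third alternative holds. The level $M'$ there is the collapsing level
for $\chi$. It projects to $\alpha$, and it has the same subsets of $\alpha$ as
$H_1$, hence as $H_0$. Therefore $M'=H_0$. Let $j\colon H_0\to H_1$ be the
ultrapower map. Since $H_0$ is solid and the extender is on its sequence,
$j(p_0)=p_{H_1}$. Now $p_1\subseteq p_{H_1}$ and $|p_1|=|p_0|$, so
$j(p_0)=p_1=\pi(p_0)$. Thus $j$ and $\pi$ are $\Sigma_1^{(n)}$-preserving maps
which agree on $\alpha\cup p_0$. This set generates $H_0$, so $j=\pi$.
\end{proof}

The extender $G$ is the first on the sequence of $H_0$ with critical point
$\alpha$ and index above $\chi$. Indeed, by coherence any earlier one would be
on the sequence of $H_1$. The map $\varsigma_1$ would send it to an extender of
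$W$ with critical point $\alpha$ and index above $\alpha^+$, and $\alpha$ would
be measurable.

Now $\chi=\alpha^{+H_0}\in H_0$, and $\varsigma_0$ is cardinal preserving, so
$\varsigma_0(\chi)=\gamma$. Hence $G^*$ exists. If $G^*$ is not the top
extender of $Q$, then $G^*\in Y$ and $\varsigma_0^{-1}(G^*)=G$. If $G^*$ is the
top extender of $Q$, then $G$ is the top extender of $H_0$, since otherwise
$\varsigma_0(G)$ would precede $G^*$. In either case, for
$A\in Y\cap\ps(\lambda)$ we have $\varsigma_0(A\cap\alpha)=A$, and
\[
\alpha\in A\iff\alpha\in\pi(A\cap\alpha)\iff\alpha\in G(A\cap\alpha)
\iff\lambda\in G^*(A).\qedhere
\]
\end{proof}

We can now finish the proof of the main theorem.

\case{1}{$\alpha_\nu$ is measurable for stationarily many $\nu\in S$}
For such $\nu$, any normal measure on $\alpha_\nu$ contains a subset of $C$
which is good for $\A$, by Rowbottom's theorem and a diagonal intersection. So
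there is a good set $b_\nu\subseteq C$ in $X$ which is cofinal in $\alpha_\nu$.
By lemma~\ref{cohere}(1), there is $A\subseteq\lambda$ with
$A\cap\alpha_\nu=b_\nu$ for cofinally many $\nu$. Then $A$ is a good subset of
$C$ which is cofinal in $\lambda$. Its first $\delta$ elements form the
required set.

\case{2}{$\cf\gamma>\omega_1$}
Then $\delta>\omega_1$, so every $\nu\in S$ has cofinality $\omega_1$. Fix
$\nu\in S$. The set $Z_\nu\cap\gamma$ has no countable cofinal subset. For if
$\cf\gamma<\delta$, it is cofinal in $\gamma$; and if $\cf\gamma=\delta$, the
ordinals $\sup(Z_{\nu'}\cap\gamma)$, for $\nu'<\nu$, are strictly increasing.
By lemma~\ref{gamma} there is therefore a single $B\in\F\cap Z_\nu$ which has
every $A^k_\nu$ as a section, with index in $Z_\nu$.

Let $\zeta_k$ be the least $\zeta<\alpha_\nu$ such that
$B_\zeta\cap\alpha_\nu=A^k_\nu\cap\alpha_\nu$. Then
$\zeta_k\in X\cap\alpha_\nu\subseteq Z_\nu$, and so $B_{\zeta_k}=A^k_\nu$.
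Consequently $\zeta_{k+1}$ is the least $\zeta$ with
$B_\zeta\cap\alpha_\nu=B_{\zeta_k}/\alpha_\nu$. The sequence
$\seq{\zeta_k:k<\omega}$ is thus definable from $\zeta_0$, $\alpha_\nu$ and
$B\cap\alpha_\nu^+$, and it belongs to $X$. Since $\alpha_\nu$ is regular, the
sequence lies in ${}^\omega\beta$ for some $\beta\in X\cap\alpha_\nu$. By
\eqref{small} and \eqref{inside}, $X\cap{}^\omega\beta\subseteq Z_\nu$. So
$\seq{A^k_\nu:k<\omega}\in Z_\nu$, and by Fodor's lemma this sequence is
constant on a stationary set.

\case{3}{Neither of the previous cases holds}
Take $U$ from lemma~\ref{measure}, and let $\nu\in S$ be such that $\alpha_\nu$
is not measurable. For $A\in\F\cap Z_\nu$ we have
\[
\partial_\nu A=
\bigl\{s\in\lambda^{<\omega}:\{\beta<\lambda:s\cat\seq\beta\in A\}\in U\bigr\}.
\]
Indeed, both sides belong to $Z_\nu$, and by lemma~\ref{measure} they agree on
every $s\in Z_\nu$. The right side does not depend on $\nu$. So
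$\seq{A^k_\nu:k<\omega}$ is the same for all of these $\nu$, and they form a
stationary set.

\smallskip
In every case $C$ contains a good set of order type $\delta$. This proves
theorem~\ref{main}.\qed

\section{Some questions}

Two known constructions limit further extensions of the theorem.

First, the restriction to short extenders is essentially necessary when
$\delta<\kappa$. Eskew and Hayut \cite{EH} show that if GCH holds and $\rho$ is
$\rho^{++}$-subcompact, then
$(\rho^{++},\rho^+)\twoheadrightarrow(\mu^{++},\mu^+)$ for some $\mu<\rho$.
Apply this to structures which include an injection of each ordinal into
$\rho^+$. The resulting substructures have order type $\mu^{++}$, so
$\rho^{++}$ is $\mu^{++}$-\jon. Being a successor cardinal, it is not
$\mu^{++}$-\erd.

Second, Mitchell's result on generic extensions cannot survive a Woodin
cardinal $\eta$. Let $\delta<\eta$ be measurable, and let $\kappa<\eta$ be the
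least $\delta$-\jon\ cardinal above $\delta$. Being $\delta$-\jon\ is a
$\Pi^1_1$ property of inaccessible cardinals, so $\kappa$ is not weakly
compact. As noted in \cite{Mi99}, a condition in the stationary tower forces
that the generic embedding sends $\delta$ to $\kappa$. The generic ultrapower
is closed under sequences of length less than $\eta$ \cite{La}. So $\kappa$ is
measurable in the extension, although it is not Ramsey in the ground model.

Our proof does not treat singular $\delta$. The statement has to change there,
since a singular limit of measurable cardinals is \jon.

\begin{question}
Suppose that $\delta$ is singular and $\kappa$ is $\delta$-\jon\ in $W$. Must
$\kappa$ be either $\delta$-\erd\ or a limit of measurable cardinals in $W$?
\end{question}

Theorem~\ref{abstract} uses no fine structure, which suggests looking for other
abstract hypotheses with the same effect.

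\begin{question}
Do GCH and the Ultrapower Axiom imply that every regular \jon\ cardinal is
Ramsey?
\end{question}

\begin{thebibliography}{99}
\bibitem{Ba} J.~Baumgartner, Ineffability properties of cardinals II, in
\emph{Logic, Foundations of Mathematics and Computability Theory}, Reidel, 1977.
\bibitem{DJK} H.-D.~Donder, R.~Jensen and B.~Koppelberg, Some applications of
the core model, in \emph{Set Theory and Model Theory}, Lecture Notes in Math.\
872, Springer, 1981.
\bibitem{EHR} P.~Erd\H os, A.~Hajnal and R.~Rado, Partition relations for
cardinal numbers, \emph{Acta Math.\ Acad.\ Sci.\ Hungar.} 16 (1965).
\bibitem{EH} M.~Eskew and Y.~Hayut, On the consistency of local and global
versions of Chang's Conjecture, \emph{Trans.\ Amer.\ Math.\ Soc.} 370 (2018).
\bibitem{FH} S.-D.~Friedman and P.~Holy, Condensation and large cardinals,
\emph{Fund.\ Math.} 215 (2011).
\bibitem{Fu} G.~Fuchs, $\lambda$-structures and $s$-structures: translating the
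models; and: translating the iteration strategies, \emph{Ann.\ Pure Appl.\
Logic} 162 (2011).
\bibitem{JS} R.~Jensen and J.~Steel, $K$ without the measurable,
\emph{J.~Symbolic Logic} 78 (2013).
\bibitem{Ku} K.~Kunen, Some applications of iterated ultrapowers in set theory,
\emph{Ann.\ Math.\ Logic} 1 (1970).
\bibitem{La} P.~Larson, \emph{The Stationary Tower}, Amer.\ Math.\ Soc., 2004.
\bibitem{Mi79} W.~Mitchell, Ramsey cardinals and constructibility,
\emph{J.~Symbolic Logic} 44 (1979).
\bibitem{Mi99} W.~Mitchell, J\'onsson cardinals, Erd\H os cardinals, and the
core model, \emph{J.~Symbolic Logic} 64 (1999), 1065--1086.
\bibitem{MS} W.~Mitchell and J.~Steel, \emph{Fine Structure and Iteration
Trees}, Lecture Notes in Logic 3, Springer, 1994.
\bibitem{SZ} E.~Schimmerling and M.~Zeman, Characterization of $\square_\kappa$
in core models, \emph{J.~Math.\ Logic} 4 (2004), 1--72.
\bibitem{SS} R.~Schindler and J.~Steel, The self-iterability of $L[E]$,
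\emph{J.~Symbolic Logic} 74 (2009).
\bibitem{Sch24} F.~Schlutzenberg, The definability of the extender sequence
$\mathbb E$ from $\mathbb E\rest\aleph_1$ in $L[\mathbb E]$,
\emph{J.~Symbolic Logic} 89 (2024), 427--459.
\bibitem{Sch26} F.~Schlutzenberg, Diamonds in mice, arXiv:2609.13934.
\bibitem{Tr} J.~Tryba, On J\'onsson cardinals with uncountable cofinality,
\emph{Israel J.~Math.} 49 (1984).
\bibitem{Ze02} M.~Zeman, \emph{Inner Models and Large Cardinals}, de Gruyter,
2002.
\bibitem{Ze04} M.~Zeman, Dodd parameters and $\lambda$-indexing of extenders,
\emph{J.~Math.\ Logic} 4 (2004), 73--108.
\bibitem{Ze09} M.~Zeman, More fine structural global square sequences,
\emph{Arch.\ Math.\ Logic} 48 (2009), 825--835.
\bibitem{Ze10} M.~Zeman, Global square sequences in extender models,
\emph{Ann.\ Pure Appl.\ Logic} 161 (2010), 956--985.
\end{thebibliography}
\end{document}
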